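# A reflection proof of the product formula for Heckman–Opdam functions of type BC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voit proved a product formula for the Heckman–Opdam hypergeometric functions of type $BC_q$ with multiplicity $(p-q-l,\frac12+l,1)$, for real $p>2q-1$ and complex $l$. His proof starts from spherical functions on $U(p,q)$ and applies Carlson's theorem $q+2$ times. We give a short proof of the full theorem that works directly at each real $p$. It uses one reflection, a degree count, and the fact that a polynomial vanishing on $\mathbb N_0^{q+1}$ is zero. It needs no spherical functions and no growth estimates.

## 1. The theorem

Fix an integer $q\ge1$ and a real number $p>2q-1$. Let
$$C_q=\{t\in\mathbb R^q:\ t_1\ge\dots\ge t_q\ge0\}.$$
Let $F_{BC_q}$ be the Heckman–Opdam hypergeometric function [HS], with multiplicities listed for the roots $\pm2e_a$, $\pm4e_a$, $2(\pm e_a\pm e_b)$ in this order. For $\lambda\in\mathbb C^q$ and $l\in\mathbb C$ put
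$$
\varphi_{\lambda,l}(t)=F_{BC_q}\bigl(i\lambda,(p-q-l,\tfrac12+l,1);t\bigr),\qquad
\psi_{\lambda,l}(t,\theta)=e^{il\theta}\prod_{j=1}^q\cosh^l t_j\cdot\varphi_{\lambda,l}(t).
$$

Matrices are complex and of size $q\times q$. We regard $\cosh t$, $\sinh t$ and so on as diagonal matrices. Let $B=\{w: w^*w<I\}$. The symbol $\mathbb E$ denotes integration over $(v,w)\in SU(q)\times \overline B$, with normalized Haar measure for $v$ and the probability measure
$$dm_p(w)=\kappa_p^{-1}\det(I-w^*w)^{p-2q}\,dw$$
for $w$. Left and right multiplication by unitary matrices preserve $m_p$.

For $s,t\in C_q$ define
$$
Z=\cosh t\;v\cosh s+\sinh t\;w\sinh s,\qquad N=v^{-1}\tanh t\;w\tanh s .
$$
Then $Z=\cosh t\;v\,(I+N)\cosh s$ and $\|N\|<1$. With $U=\sinh t\;v\cosh s+\cosh t\;w\sinh s$, multiplying out gives
$$
Z^*Z=I+U^*U+\sinh s\,(I-w^*w)\sinh s\ \ge\ I. \tag{1}
$$
So the singular values of $Z$ are $\cosh d_1,\dots,\cosh d_q$ for a unique $d\in C_q$. Let $h=\det Z$. The continuous logarithm of $h$ that vanishes at $s=t=0$ is
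$$
\ln h=\sum_j\ln(\cosh t_j\cosh s_j)+\operatorname{tr}\log(I+N),
$$
where $\log(I+N)$ is given by its power series. We write $\det(I+N)^l=\exp\bigl(l\operatorname{tr}\log(I+N)\bigr)$.

**Theorem** (Voit [V, Theorem 3.2]). *For all $\lambda\in\mathbb C^q$, $l\in\mathbb C$, $s,t\in C_q$ and $\theta_1,\theta_2\in\mathbb R$,*
$$
\psi_{\lambda,l}(t,\theta_1)\,\psi_{\lambda,l}(s,\theta_2)=\mathbb E\,\psi_{\lambda,l}\bigl(d,\ \theta_1+\theta_2+\operatorname{Im}\ln h\bigr). \tag{2}
$$

Since $\prod_j\cosh d_j=|h|$, formula (2) is equivalent to
$$
\varphi_{\lambda,l}(t)\,\varphi_{\lambda,l}(s)=\mathbb E\bigl[\varphi_{\lambda,l}(d)\,\det(I+N)^l\bigr]. \tag{3}
$$
We prove it in this form.

### Previous work

Product formulas for Jacobi functions, the case $q=1$, go back to Flensted-Jensen and Koornwinder [FK]. Rösler [R2] proved the case $l=0$ in every rank, together with its real and quaternionic analogues. Voit [V] proved the theorem above. The compact analogues are due to Remling and Rösler [RR] and to Rösler and Voit [RV].

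To my knowledge, all existing proofs in higher rank follow Rösler's strategy: derive the formula from a group for integer $p$, then interpolate by Carlson's theorem. In [V] this requires:

- the double cosets of $U(p)\times SU(q)$ in $U(p,q)$, and the law of a corner of a Haar unitary matrix;
- Heckman's classification of the spherical functions of one-dimensional $K$-type;
- the $c$-function normalization of the Heckman–Opdam polynomials, its asymptotics, and the rationality of their coefficients in the multiplicity;
- a growth bound for $m_p$ at complex $p$, and Opdam's exponential bound for $F_{BC_q}$;
- Carlson's theorem in $l$, in $p$, and in each coordinate of $\lambda$.

### What is new

The contribution is a proof that uses none of these ingredients. It has three steps.

1. For every real $p>2q-1$, the compact version of the averaging operator in (2) is symmetric. The reason is a single reflection of pairs of matrices (Lemma 1).
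2. This operator is triangular, by a degree count in each column (Lemma 2). It is therefore diagonal on orthogonal polynomials, which gives the product formula for a discrete set of $(\lambda,l)$.
3. The Taylor coefficients of both sides of (3) are polynomials in $(\lambda,l)$, so this discrete set suffices (Section 4).

The scheme of symmetry, preservation of degree and evaluation at the identity is that of Carlen, Geronimo and Loss [CGL] for one-variable Jacobi polynomials. They also use a reflection, on spheres of integer dimension. Lemmas 1 and 2 carry their scheme over to matrices, for all real $p>2q-1$ at once. The idea of treating polynomial spectral parameters first is already in [R2].

Section 5 deduces the endpoint case $p=2q-1$ and the positivity and hypergroup theorems of [V]. It is not needed for the theorem itself.

## 2. Three standard facts

Put $\alpha=p-q$, $r=\alpha+l+1$ and $V(x)=\prod_{a<b}(x_a-x_b)$. The function
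$$
G_\xi(x)={}_2F_1\Bigl(\frac{r+i\xi}2,\frac{r-i\xi}2;\alpha+1;1-x\Bigr)
$$
is holomorphic on $\Omega=\mathbb C\setminus(-\infty,0]$. For $|1-x|<1$,
$$
G_\xi(x)=\sum_{m\ge0}\frac{\prod_{j=0}^{m-1}\bigl((r+2j)^2+\xi^2\bigr)}{4^m\,m!\,(\alpha+1)_m}\,(1-x)^m. \tag{4}
$$

**(A) The closed form of $\varphi_{\lambda,l}$** ([Sh, Theorem 2.5], extending [BK] and [Ho]). We have $\varphi_{\lambda,l}(t)=\Phi_{\lambda,l}(\cosh^2t_1,\dots,\cosh^2t_q)$, where
$$
\Phi_{\lambda,l}(x)=c\,\frac{\det\bigl(G_{\lambda_a}(x_b)\bigr)_{a,b=1}^q}{V(\lambda_1^2,\dots,\lambda_q^2)\,V(x)} . \tag{5}
$$
The constant $c\neq0$ depends only on $\alpha$ and $q$, and $\Phi_{\lambda,l}(1,\dots,1)=1$.

This formula is separation of variables. When the third multiplicity is $1$, conjugation by $V$ turns the operators defining $F_{BC_q}$ into symmetric polynomials in $q$ one-variable hypergeometric operators. The numerator in (5) is alternating in the $x_b$ and in the $\lambda_a^2$. Hence the singularities are removable, and $\Phi_{\lambda,l}$ is symmetric and holomorphic on $\Omega^q$.

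**(B) Classical Jacobi polynomials** [Sz, Chapter IV]. Let $l\ge0$. For $i\xi=2n+r$ with $n\in\mathbb N_0$, the function $G_\xi$ is a real polynomial of degree exactly $n$. These polynomials are orthogonal on $[0,1]$ for the weight $x^l(1-x)^\alpha$.

**(C) The Jacobian of the singular value decomposition** [Fo, §3.2]. The map sending $Y$ to the eigenvalues $x$ of $Y^*Y$ takes Lebesgue measure to a constant multiple of $V(x)^2\,dx$. In particular, $\kappa_p<\infty$ for $p>2q-1$.

Throughout, a symmetric function is applied to a matrix by applying it to the eigenvalues.

## 3. The polynomial case

In this section $l\in\mathbb N_0$. For a symmetric polynomial $P$ in $q$ variables put
$$P^\sharp(Y)=\det(Y)^l\,P(Y^*Y),$$
and let $\mathcal H$ be the space of all such functions. Every $f\in\mathcal H$ satisfies
$$
f(uYu')=\det(uu')^l f(Y)\qquad(u,u'\in U(q)). \tag{6}
$$
Fix real diagonal matrices $A,A'$ with $A^2+A'^2=I$. For $Y\in\overline B$ write $S_Y=(I-Y^*Y)^{1/2}$, and define
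$$
Tf(Y)=\mathbb E\,f(AvY+A'wS_Y),\qquad
\langle f,g\rangle=\int_B f(Y)\,\overline{g(Y)}\,\det(I-Y^*Y)^{p-q}\,dY .
$$

**Lemma 1.** *For $f,g\in\mathcal H$ we have $\langle Tf,g\rangle=\langle f,Tg\rangle$.*

*Proof.* In $\langle Tf,g\rangle$, the substitution $Y\mapsto v^{-1}Y$ removes $v$, by (6). Next substitute $W=wS_Y$. Then
$$dW=\det(I-Y^*Y)^q\,dw,\qquad I-Y^*Y-W^*W=S_Y(I-w^*w)S_Y .$$
Therefore
$$
\langle Tf,g\rangle=\frac1{\kappa_p}\iint_{Y^*Y+W^*W<I} f(AY+A'W)\,\overline{g(Y)}\,\det(I-Y^*Y-W^*W)^{p-2q}\,dY\,dW .
$$
The reflection
$$
\begin{pmatrix}Y\\ W\end{pmatrix}\longmapsto\begin{pmatrix}A&A'\\ A'&-A\end{pmatrix}\begin{pmatrix}Y\\ W\end{pmatrix}
$$
is a unitary involution. It preserves Lebesgue measure and $Y^*Y+W^*W$, and it exchanges $Y$ with $AY+A'W$. So it turns the last integral into $\overline{\langle Tg,f\rangle}=\langle f,Tg\rangle$. ∎

Order exponents in $\mathbb N_0^q$ lexicographically. For a partition $\mu=(\mu_1\ge\dots\ge\mu_q\ge0)$, let $\mathcal H_\mu$ consist of those $P^\sharp$ for which every monomial $x^m$ of $P$ has $m\le\mu$.

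The leading exponent of a symmetric polynomial is a partition, and only finitely many partitions lie below $\mu$. Hence, if we choose for each partition $\nu\le\mu$ a symmetric polynomial with leading exponent $\nu$, their images under $\sharp$ form a basis of $\mathcal H_\mu$.

**Lemma 2.** *For every partition $\mu$ we have $T\mathcal H_\mu\subseteq\mathcal H_\mu$.*

*Proof.* By the preceding remark, it suffices to show that $TP^\sharp\in\mathcal H_\mu$ for
$$P=\sigma_1^{\mu_1-\mu_2}\sigma_2^{\mu_2-\mu_3}\cdots\sigma_q^{\mu_q},$$
where the $\sigma_a$ are the elementary symmetric polynomials. This $P$ has leading exponent $\mu$.

Let $M$ be a matrix with columns $M_j$. Say that a polynomial has *bidegree* $(\beta,\beta')$ in $M_j$ if it is homogeneous of degree $\beta$ in $M_j$ and of degree $\beta'$ in $\overline{M_j}$.

The function $\sigma_a(M^*M)$ is the sum of the principal $a\times a$ minors of $M^*M$. The minor with index set $J$ has bidegree $(1,1)$ in each $M_j$ with $j\in J$, and does not involve the other columns. Also, $\det M$ has bidegree $(1,0)$ in every column. So $P^\sharp(M)$ is a sum of polynomials $Q_m$, one for each monomial $x^m$ of $P$, where $Q_m$ has bidegree $(m_j+l,m_j)$ in $M_j$.

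Take $Y=\operatorname{diag}(y_1,\dots,y_q)$ with $0\le y_j\le1$. Then $M=AvY+A'wS_Y$ has columns
$$M_j=y_j\,Av_j+\sqrt{1-y_j^2}\;A'w_j .$$
Expand $Q_m(M)$ into terms of bidegree $(\beta_j,\beta_j')$ in the columns $w_j$. Multiplying one column of $w$ by a number of modulus one preserves $m_p$. So $\mathbb E$ annihilates a term unless $\beta_j=\beta'_j$ for all $j$. A surviving term has $\beta_j\le m_j$, and it depends on $y$ only through the factor
$$\prod_j y_j^{\,l}\,(y_j^2)^{m_j-\beta_j}(1-y_j^2)^{\beta_j}.$$
Thus, for these $Y$,
$$TP^\sharp(Y)=\det(Y)^l\,R(y_1^2,\dots,y_q^2),$$
where $R$ is a polynomial each of whose monomials divides a monomial of $P$. In particular, all exponents of $R$ are $\le\mu$.

Finally, $Tf$ inherits (6) from $f$. Indeed, write $u=\zeta u_0$ with $|\zeta|=1$ and $u_0\in SU(q)$. Then
$$
Av(uYu')+A'wS_{uYu'}=\zeta\,\bigl[A(vu_0)Y+A'(\bar\zeta wu'^*)S_Y\bigr]\,u',
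$$
and $(vu_0,\bar\zeta wu'^*)$ has the same law as $(v,w)$. Conjugation by permutation matrices now shows that $R$ is symmetric. The singular value decomposition then gives $TP^\sharp=R^\sharp$ on all of $\overline B$. ∎

For a partition $\mu$, let $P_\mu=\Phi_{\lambda,l}$, where
$$
i\lambda_j=2n_j+\alpha+l+1,\qquad n_j=\mu_j+q-j. \tag{7}
$$
By (B), the determinant in (5) is a polynomial with leading exponent $(n_1,\dots,n_q)$. So $P_\mu$ is a symmetric polynomial with leading exponent $\mu$. Put $f_\mu=P_\mu^\sharp$, and note that $f_\mu(I)=1$.

**Proposition 3.** *For $Y\in\overline B$,*
$$
\mathbb E\,f_\mu(AvY+A'wS_Y)=f_\mu(A)\,f_\mu(Y). \tag{8}
$$

*Proof.* By (C),
$$
\langle f_\mu,f_\nu\rangle=\text{const}\int_{[0,1]^q}(VP_\mu)(x)\,\overline{(VP_\nu)(x)}\,\prod_j x_j^l(1-x_j)^\alpha\,dx .
$$
Expand the two determinants. If $\mu\ne\nu$, every term pairs Jacobi polynomials of different degrees in some variable. So the integral vanishes by (B). Hence the $f_\nu$ with $\nu\le\mu$ form an orthogonal basis of $\mathcal H_\mu$.

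By Lemma 2, $Tf_\mu\in\mathcal H_\mu$. For $\nu<\mu$, the two lemmas give $\langle Tf_\mu,f_\nu\rangle=\langle f_\mu,Tf_\nu\rangle=0$. So $Tf_\mu=\gamma f_\mu$ for a constant $\gamma$. Evaluating at $Y=I$ gives $\gamma=\mathbb E f_\mu(Av)=f_\mu(A)$. ∎

## 4. Proof of the theorem

**Lemma 4.** *The function $\Phi_{\lambda,l}(X)$ is holomorphic on the set of matrices $X$ with spectrum in $\Omega$. Its Taylor coefficients at $X=I$ are polynomials in $(\lambda,l)$.*

*Proof.* The function is continuous, and it is holomorphic wherever the eigenvalues are distinct. By Riemann's extension theorem it is holomorphic throughout.

Expand the determinant in (5) into homogeneous parts in the variables $x_b-1$. The denominators in (4) do not involve $\xi$ or $l$. So each part is a polynomial in $x$, $l$ and the $\lambda_a^2$. It is alternating in the $x_b$ and in the $\lambda_a^2$, hence divisible by the denominator of (5). Thus, near $I$,
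$$\Phi_{\lambda,l}(X)=\sum_{m\ge0}H_m(X-I),$$
where $H_m$ is a symmetric homogeneous polynomial of degree $m$ with coefficients polynomial in $(\lambda,l)$. Such a polynomial in the eigenvalues of $X-I$ is a homogeneous polynomial of degree $m$ in its entries. ∎

Fix $s,t\in C_q$. Let $Z(z)$ and $N(z)$ be the matrices $Z$ and $N$ with $(s,t)$ replaced by $(zs,zt)$, where $z$ is a complex variable. Put $X(z)=Z(\bar z)^*Z(z)$, which is entire in $z$. Since $Z$ is even in $z$, we have $X(z)=Z(z)^*Z(z)$ both for real and for purely imaginary $z$. Define
$$
D_{\lambda,l}(z)=\Phi_{\lambda,l}(\cosh^2zt)\,\Phi_{\lambda,l}(\cosh^2zs)-\mathbb E\Bigl[\Phi_{\lambda,l}\bigl(X(z)\bigr)\det\bigl(I+N(z)\bigr)^l\Bigr].
$$
Formula (3) says that $D_{\lambda,l}(1)=0$.

For $z\in[0,1]$ we have $X(z)\ge I$ by (1), and $\|N(z)\|<1$. By Lemma 4 and the compactness of $SU(q)\times\overline B$, the function $D_{\lambda,l}$ is holomorphic on a connected neighbourhood of $[0,1]$, and we may differentiate under $\mathbb E$. Since $X(0)=I$ and $N(0)=0$, Lemma 4 and the chain rule show that *each derivative $D^{(m)}_{\lambda,l}(0)$ is a polynomial in $(\lambda,l)$.*

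Now let $l\in\mathbb N_0$ and let $\lambda$ be as in (7). For small $\varepsilon>0$, apply (8) with
$$A=\cos\varepsilon t,\qquad A'=-\sin\varepsilon t,\qquad Y=\cos\varepsilon s .$$
Then $AvY+A'wS_Y=Z(i\varepsilon)$, and
$$\det Z(i\varepsilon)=\det(AY)\,\det\bigl(I+N(i\varepsilon)\bigr).$$
Dividing (8) by $\det(AY)^l$ gives $D_{\lambda,l}(i\varepsilon)=0$. So all derivatives $D^{(m)}_{\lambda,l}(0)$ vanish at these parameters.

Through (7), the numbers $(\mu_1-\mu_2,\dots,\mu_{q-1}-\mu_q,\mu_q,l)$ are affine coordinates on the space of all $(\lambda,l)\in\mathbb C^{q+1}$. In these coordinates, the parameters just treated form the set $\mathbb N_0^{q+1}$. A polynomial that vanishes on this set is zero. Hence $D^{(m)}_{\lambda,l}(0)=0$ for all $m$ and all $(\lambda,l)\in\mathbb C^{q+1}$. By the identity theorem, $D_{\lambda,l}(1)=0$. This proves the theorem. ∎

## 5. Consequences

We now recover Remark 3.3 and Theorems 4.2, 5.1 and 5.3 of [V]. Hypergroups are understood in the sense of Jewett [J].

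**Corollary.**

(a) *As $p\downarrow2q-1$, the measures $m_p$ converge weakly to a probability measure $m_{2q-1}$ on $\overline B$. With this measure, (2) and (3) hold for $p=2q-1$.*

(b) *Let $p\ge2q-1$ and $l\in\mathbb R$. Then (3) holds with $\det(I+N)^l$ replaced by its real part. This real part is positive if $|l|\le1/q$.*

(c) *For $p\ge 2q-1$, the right side of (2) defines a commutative hypergroup on $C_q\times\mathbb R$, with identity $(0,0)$ and involution $(t,\theta)\mapsto(t,-\theta)$. For real $l$ with $|l|\le1/q$, the formula in (b) defines a commutative hypergroup on $C_q$, with identity $0$ and trivial involution.*

*Proof.* (a) We use the coordinates of [R1]. Write the $j$-th row of $w$ as $\eta_jR_{j-1}$, where
$$R_0=I,\qquad R_j=(I-\eta_j^*\eta_j)^{1/2}R_{j-1},$$
and the $\eta_j$ are row vectors in the unit ball of $\mathbb C^q$. Then $R_q^*R_q=I-w^*w$ and $|\det R_j|^2=\prod_{a\le j}(1-|\eta_a|^2)$. The Jacobian is $\prod_j|\det R_{j-1}|^2$. So under $m_p$ the $\eta_j$ are independent, with densities proportional to $(1-|\eta_j|^2)^{p-q-j}$.

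As $p\downarrow2q-1$, the law of $\eta_q$ tends to the uniform law on the unit sphere, and the other densities converge. The function $\varphi_{\lambda,l}(t)$ is jointly continuous in $(p,t)$. So (2) and (3) pass to the limit.

(b) The map $(v,w)\mapsto(\bar v,\bar w)$ preserves the measure and $d$, and it conjugates $\det(I+N)^l$. This gives the first claim. Each eigenvalue of $I+N$ has argument in $(-\pi/2,\pi/2)$. Hence $|\operatorname{Im}\operatorname{tr}\log(I+N)|<q\pi/2$, which gives the second.

(c) For real $l\ge-1$ we have $r\ge0$. So (4) and (5) show that the $P_\mu$ are still polynomials with leading exponent $\mu$. They span all symmetric polynomials, and $P_0=1$. In particular, the positive weight in (b) has mean $1$.

In both cases, the convolution of two point masses is therefore the image of a probability measure with the fixed compact support $SU(q)\times\operatorname{supp}m_p$. The map and the weight are jointly continuous. So the convolution and its support depend continuously on the two points, and the convolution extends to bounded measures by integration.

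*Associativity and commutativity.* These follow from the product formulas once we know that the multiplicative functions separate compactly supported measures. On $C_q$, the functions $P_\mu(\cosh^2t)$ do so by Stone–Weierstrass. On $C_q\times\mathbb R$, a compactly supported measure that annihilates all $\psi_{\lambda,l}$ likewise annihilates $e^{il\theta}f(t)$ for all continuous $f$ and all $l\ge0$. By analyticity in $l$ it does so for all real $l$, and hence it is zero.

*Identity and involution.* If $s=0$, then $d=t$ and $N=0$, which gives the identity element. The map $(v,w)\mapsto(\bar v,\bar w)$ changes the sign of $\operatorname{Im}\ln h$, so the involution respects the convolution.

*The support axiom.* The point $(v,w)=(I,-I)$ lies in the support; for $p=2q-1$, take $\eta_j=-e_j$. If $s=t$, this point gives $d=0$ and $\operatorname{Im}\ln h=0$.

Conversely, suppose $d=0$ at some $(v,w)$. Then $Z$ is unitary, and $U=0$ by (1). Hence
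$$\cosh t\;Z=\cosh t\;Z-\sinh t\;U=v\cosh s .$$
Comparing singular values gives $s=t$. Moreover, $I+N=v^{-1}(\cosh t)^{-2}v$ is positive definite, so $\operatorname{Im}\ln h=0$. Thus the identity lies in the support of the convolution of two points exactly when the involution exchanges them. ∎

## References

Theorem numbers in [Sh] and [V] refer to the arXiv versions.

[BK] F. A. Berezin and F. I. Karpelevich, Zonal spherical functions and Laplace operators on some symmetric spaces, *Dokl. Akad. Nauk SSSR* 118 (1958), 9–12.

[CGL] E. A. Carlen, J. S. Geronimo and M. Loss, On the Markov sequence problem for Jacobi polynomials, *Adv. Math.* 226 (2011), 3426–3466; arXiv:0805.1046.

[FK] M. Flensted-Jensen and T. H. Koornwinder, The convolution structure for Jacobi function expansions, *Ark. Mat.* 11 (1973), 245–262.

[Fo] P. J. Forrester, *Log-Gases and Random Matrices*, Princeton University Press, 2010.

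[Ho] B. Hoogenboom, Spherical functions and invariant differential operators on complex Grassmann manifolds, *Ark. Mat.* 20 (1982), 69–85.

[HS] G. Heckman and H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces*, Academic Press, 1994.

[J] R. I. Jewett, Spaces with an abstract convolution of measures, *Adv. Math.* 18 (1975), 1–101.

[R1] M. Rösler, Bessel convolutions on matrix cones, *Compos. Math.* 143 (2007), 749–779.

[R2] M. Rösler, Positive convolution structure for a class of Heckman–Opdam hypergeometric functions of type BC, *J. Funct. Anal.* 258 (2010), 2779–2800; arXiv:0907.2447.

[RR] H. Remling and M. Rösler, Convolution algebras for Heckman–Opdam polynomials derived from compact Grassmannians, *J. Approx. Theory* 197 (2015), 30–48; arXiv:0911.5123.

[RV] M. Rösler and M. Voit, A multivariate version of the disk convolution, *J. Math. Anal. Appl.* 435 (2016), 701–717; arXiv:1504.03868.

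[Sh] N. Shimeno, A formula for the hypergeometric function of type $BC_n$, *Pacific J. Math.* 236 (2008), 105–118; arXiv:0706.3555.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[V] M. Voit, Product formulas for a two-parameter family of Heckman–Opdam hypergeometric functions of type BC, *J. Lie Theory* 25 (2015), 9–36; arXiv:1310.3075.
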